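# The Dirac current and the compatibility of the NS-NS evolution flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the compatibility theorem for the NS-NS evolution flow and its supersymmetric counterpart on a Lorentzian four-manifold. The Dirac current of the supersymmetry parameter preserves the connection with torsion, and this determines the components of the curvature that are needed. The identity among the constraints, the compatibility criterion and the propagation of the constraints follow together, for an arbitrary lapse. We also show that the conditions in the original statement of the theorem are sufficient but not necessary.

## 1. Introduction

Let $(M,g)$ be a Lorentzian four-manifold with a closed three-form $H$ and a closed one-form $\varphi$. In NS-NS supergravity these are the curvatures of a curving $b$ on a bundle gerbe and of a dilaton $\phi$, but we only use that they are closed. The *NS-NS system* is the vanishing of
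$$
\mathrm E=\mathrm{Ric}^g+\nabla^g\varphi-\tfrac12H\circ H,\qquad \mathrm W=\nabla^{g*}H+\iota_\varphi H,\qquad \mathrm D=\nabla^{g*}\varphi+|\varphi|^2-|H|^2 .\tag{1.1}
$$
Let $\nabla$ be the metric connection with torsion $H$. The triple $(g,H,\varphi)$ is *supersymmetric* if some nowhere vanishing irreducible real spinor $\varepsilon$ satisfies
$$
\nabla\varepsilon=0,\qquad H\cdot\varepsilon=\varphi\cdot\varepsilon .\tag{1.2}
$$
On $M=\mathcal I\times\Sigma$ the NS-NS system becomes a second-order flow on $\Sigma$, with a Hamiltonian constraint $\mathcal H$, a momentum constraint $\mathcal M$ and a Maxwell constraint $\mathcal W$. The system (1.2) becomes a first-order flow of coframes $(e_u,e_l,e_n)$. The *compatibility theorem*, the main final result of Shahbazi's dissertation [S1, §6.5], describes when the first-order flow satisfies the three constraints.

### 1.1. Earlier work

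The case $H=\varphi=0$ is due to Murcia and Shahbazi [MS]. The argument in [S1] computes the scalar curvature of the slices and their Ricci curvature along $e_u$, and then applies the Weitzenböck formula. The "only if" half of the statement printed there is false, as Example 5.2 shows.

The correct form is [S2, Theorem 4.30]. It gives an identity among the constraints, derived from the structure equations of the coframe on a slice, and the criterion $\mathcal W(e_u)=0$, $\mathcal M=0$. A further theorem of [S2] proves that the constraints propagate, as conjectured in [S1]. This description of [S2] rests on its introduction and on extracts from that theorem and its proof.

It is also well known that (1.2) implies most of the field equations. The usual derivation combines the Bianchi identity for connections with torsion with Clifford algebra identities; see [GLP, §2.2] and, in Riemannian signature, [FI]. A computation in components appears in [S1, §5.4].

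### 1.2. Main results

- Theorem 4.1 is the compatibility theorem in its correct form, for any lapse, together with the propagation of the constraints. These conclusions are due to [S2]; the contribution here is the proof.
- Proposition 5.1 proves the "if" half of the statement printed in [S1], and Example 5.2 disproves the other half.
- Appendix A proves the description of torsion parallel spinors by coframes [S1, §4.1], so that no result of [S1] or [S2] is used.

The argument is in Sections 3 and 4; Section 2 translates the flows into four-dimensional terms. The Dirac current $u$ of $\varepsilon$ is a symmetry of $\nabla$, which gives the curvature $\mathcal R_{X,u}$ in one line. The holonomy of $\nabla$ gives $u\wedge\mathcal R_{X,Y}=0$. Contracting these two equations yields every identity we need, and the same symmetry propagates the constraints.

Both ingredients are classical. The formula for $\mathcal R_{X,u}$ is the usual one for infinitesimal affine transformations [KN, Ch. VI, §2], and the invariance of the fields under $u$ is standard in supergravity [GLP], [S1, §5.3]. Combining them avoids the curvature computation on the slices, the Weitzenböck formula, the Bianchi identities and the spinorial integrability conditions.

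## 2. The two evolution flows

The signature is $(-+++)$. We identify vectors with one-forms, and a two-form $\omega$ with the endomorphism $X\mapsto\omega(X):=\iota_X\omega$. We set $(H\circ H)(X,Y)=\langle\iota_XH,\iota_YH\rangle$ and
$$
\nabla_XY=\nabla^g_XY+\tfrac12H(X,Y),\qquad \mathcal R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad \mathrm{Ric}(X)=\sum_a\mathcal R_{X,x_a}x^a ,
$$
where $(x_a)$ and $(x^a)$ are dual local frames. The standard formula $\mathrm{Ric}=\mathrm{Ric}^g-\frac12H\circ H-\frac12\nabla^{g*}H$ and the relation $\nabla\varphi=\nabla^g\varphi-\frac12\iota_\varphi H$ give
$$
\mathrm G:=\mathrm{Ric}+\nabla\varphi=\mathrm E-\tfrac12\mathrm W ,\tag{2.1}
$$
with $\mathrm E$ symmetric and $\mathrm W$ skew.

### 2.1. The NS-NS constraints

Let $M=\mathcal I\times\Sigma$ and $g=-\lambda^2dt\otimes dt+h$, where $\lambda>0$ and $h$ may depend on $t$. Put
$$
\mathfrak t=\lambda\,dt,\qquad N=\lambda^{-1}\partial_t,\qquad \Theta=-\tfrac1{2\lambda}\partial_th,\qquad w=d_\Sigma\log\lambda=\nabla^g_NN .
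$$
The vector dual to $\mathfrak t$ is $-N$. Let $\nu_h$ and $*$ be the volume form and Hodge star of $h$, and write
$$
H=\mathfrak t\wedge c+f\nu_h,\qquad \varphi=p\,\mathfrak t+\varphi^\perp
$$
with $c$ and $\varphi^\perp$ tangent to the slices. The constraints are the vanishing of
$$
\begin{aligned}
\mathcal H&=s^h+(\mathrm{Tr}\,\Theta+p)^2-|\Theta|^2-|\varphi^\perp|^2-\tfrac12(f^2+|c|^2)-2\nabla^{h*}\varphi^\perp,\\
\mathcal M&=d_\Sigma\mathrm{Tr}\,\Theta+\nabla^{h*}\Theta+d_\Sigma p+\Theta(\varphi^\perp)-\tfrac12f*c,\\
\mathcal W&=\nabla^{h*}c+c(\varphi^\perp)=*\big(d_\Sigma{*c}-\varphi^\perp\wedge *c\big).
\end{aligned}
$$
For $\lambda=1$ we have $p=\partial_t\phi$ and $d_\Sigma p=\partial_t\varphi^\perp$, and these are the constraints of [S1, §6.5].

**Lemma 2.1.** *For $X$ tangent to the slices,*
$$
\mathcal H=2\mathrm E(N,N)+\mathrm{Tr}_g\mathrm E-\mathrm D,\qquad \mathcal M(X)=\mathrm E(N,X),\qquad \mathcal W(X)=-\mathrm W(N,X).
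$$

*Proof.* The Gauss and Codazzi equations give
$$
2\mathrm{Ric}^g(N,N)+s^g=s^h+(\mathrm{Tr}\,\Theta)^2-|\Theta|^2,\qquad \mathrm{Ric}^g(N,X)=(d_\Sigma\mathrm{Tr}\,\Theta+\nabla^{h*}\Theta)(X).
$$
For tangent $X,Y$ we have $\nabla^g_XN=-\Theta(X)$ and $\nabla^g_XY=\nabla^h_XY-\Theta(X,Y)N$. Hence
$$
(\nabla^g_X\varphi)(Y)=(\nabla^h_X\varphi^\perp)(Y)+p\,\Theta(X,Y),\qquad (\nabla^g_X\varphi)(N)=X(p)+\Theta(X,\varphi^\perp),
$$
and $(\nabla^{g*}H)(N,X)=-(\nabla^{h*}c)(X)$. The algebraic terms are
$$
(H\circ H)(N,N)=|c|^2,\qquad (H\circ H)(N,X)=f\,(*c)(X),\qquad |H|^2=f^2-|c|^2 .
$$
Now substitute in (1.1), using $\mathrm{Tr}_g\mathrm E-\mathrm D=s^g+2\mathrm{Tr}_g\nabla^g\varphi-|\varphi|^2-\frac12|H|^2$. ∎

### 2.2. The supersymmetric flow

**Definition 2.2.** A *supersymmetric NS-NS flow* is a triple $(g,H,\varphi)$ as above, together with a function $\mathfrak a$ on $M$ and a family of $h$-orthonormal coframes $(e_u,e_l,e_n)$, such that for $i=u,l,n$:
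$$
\lambda^{-1}\partial_te_i+\Theta(e_i)+\tfrac12c(e_i)=\delta_{ui}w-w(e_i)e_u,\qquad \lambda^{-1}\partial_t\mathfrak a=w(e_u),\tag{2.2}
$$
$$
d_\Sigma e_i=\Theta(e_i)\wedge e_u+\tfrac12f*e_i-\tfrac12\delta_{ui}c,\qquad d_\Sigma\mathfrak a=-\Theta(e_u)+\tfrac12c(e_u),\tag{2.3}
$$
$$
\varphi^\perp=p\,e_u+c(e_u),\qquad e_u\wedge c=f\nu_h .\tag{2.4}
$$

For $\lambda=1$ this is the normal flow of [S1, §6.5], in the formulation that requires $\Theta(e_u)-\frac12c(e_u)$ to be exact and independent of $t$. Appendix A shows that these equations are equivalent to (1.2).

**Lemma 2.3.** *Set $k=\mathfrak t+e_u$, $u=e^{\mathfrak a}k$, $l=e_l$ and $n=e_n$. Equations (2.2)–(2.4) hold if and only if there are one-forms $\kappa,\rho$ with*
$$
\nabla u=0,\qquad \nabla l=\kappa\otimes u,\qquad \nabla n=\rho\otimes u,\qquad \iota_uH=\varphi\wedge u .\tag{2.5}
$$

*Proof.* We have
$$
\iota_kH=-\mathfrak t\wedge c(e_u)+f*e_u-c,\qquad \varphi\wedge k=\mathfrak t\wedge(p\,e_u-\varphi^\perp)+\varphi^\perp\wedge e_u .
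$$
Since $c=\iota_{e_u}(e_u\wedge c)+e_u\wedge c(e_u)$, the last equation of (2.5) is equivalent to (2.4). Assume it from now on.

Let $\bar\nabla$ be the projection of $\nabla$ to the tangent spaces of the slices. Then
$$
\nabla\mathfrak t=\sum_j\mu_j\otimes e_j,\qquad \nabla e_i=\mu_i\otimes\mathfrak t+\bar\nabla e_i,\qquad\text{where }\ \mu_i=-w(e_i)\,\mathfrak t+\Theta(e_i)-\tfrac12c(e_i).
$$
So the first three equations of (2.5) amount to
$$
d\mathfrak a=-\mu_u,\qquad \bar\nabla e_i=\mu_i\otimes e_u-\delta_{ui}\sum_j\mu_j\otimes e_j .\tag{2.6}
$$
The first of these is the pair of equations for $\mathfrak a$. The second, evaluated on $N$, is the evolution equation for $e_i$, because $\bar\nabla_Ne_i=\lambda^{-1}\partial_te_i+\Theta(e_i)+\frac12c(e_i)$.

Along a slice, both sides of the second equation define metric connections, and $\bar\nabla$ has torsion $f\nu_h$. A metric connection is determined by its torsion, so along a slice the equation is equivalent to its skew-symmetrization:
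$$
d_\Sigma e_i-f*e_i=\big(\Theta(e_i)-\tfrac12c(e_i)\big)\wedge e_u-\delta_{ui}c .
$$
Contracting $e_u\wedge c=f\nu_h$ with $e_i$ gives $e_u\wedge c(e_i)=\delta_{ui}c-f*e_i$. This turns the last display into the first equation of (2.3). ∎

## 3. The Dirac current as a symmetry

In this section no splitting of $M$ is needed. We assume only that (2.5) holds, that $u$ is null and nowhere vanishing, and that $u,l,n$ span $\mathrm{Ker}(u)$.

**Lemma 3.1.** *We have $\varphi(u)=0$, $u\wedge H=0$ and $|H|^2=-|\varphi|^2$. The vector field $u$ preserves $g$, $H$ and $\varphi$.*

*Proof.* Contracting $\iota_uH=\varphi\wedge u$ with $u$ gives $\varphi(u)=0$. The top-degree form $u\wedge H$ vanishes because $\iota_u(u\wedge H)=-u\wedge\varphi\wedge u=0$. Thus $H=u\wedge\iota_vH$ for any $v$ with $u(v)=1$, and
$$
|H|^2=\langle\iota_vH,\iota_uH\rangle=H(v,\varphi,u)=(\varphi\wedge u)(v,\varphi)=-|\varphi|^2 .
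$$
The equation $\nabla u=0$ reads $\nabla^gu=\frac12\iota_uH$. Hence $u$ is Killing and $du=\iota_uH$. Cartan's formula then gives $\mathcal L_uH=d\,du=0$ and $\mathcal L_u\varphi=d(\varphi(u))=0$. ∎

**Proposition 3.2.** *There is a one-form $\beta$ such that*
$$
\mathrm G=\beta\otimes u,\qquad \mathrm D=\beta(u),\qquad \mathcal L_u\beta=0 .
$$

*Proof.* Since $\nabla u=0$ and $\nabla$ has torsion $H$, we have $\nabla_uY=[u,Y]+H(u,Y)$. As operators on vector fields,
$$
\nabla_u=\mathcal L_u+\varphi\wedge u .\tag{3.1}
$$
By Lemma 3.1, $u$ preserves $\nabla$, that is, $[\nabla_X,\mathcal L_u]=\nabla_{[X,u]}$. Therefore
$$
\mathcal R_{X,u}=[\nabla_X,\varphi\wedge u]=\nabla_X\varphi\wedge u .\tag{3.2}
$$

By (2.5), $\mathcal R_{X,Y}$ maps $u,l,n$ to multiples of $u$. As a two-form it therefore vanishes on $\mathrm{Ker}(u)$, which means $u\wedge\mathcal R_{X,Y}=0$. Contracting and using (3.2),
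$$
0=\sum_a\iota_{x^a}\big(u\wedge\mathcal R_{X,x_a}\big)=\mathcal R_{X,u}-u\wedge\mathrm{Ric}(X)=-u\wedge\mathrm G(X).
$$
So $\mathrm G=\beta\otimes u$ for a one-form $\beta$. Since $u$ preserves $\mathrm G$ and itself, it preserves $\beta$.

Contracting (3.2) gives
$$
\mathrm{Ric}(u)=-\sum_a\iota_{x^a}\big(\nabla_{x_a}\varphi\wedge u\big)=(\nabla^{g*}\varphi)\,u+\nabla_u\varphi ,
$$
and (3.1) gives $\nabla_u\varphi=\iota_\varphi(\varphi\wedge u)=|\varphi|^2u$. Hence $\beta(u)=\nabla^{g*}\varphi+2|\varphi|^2$, which equals $\mathrm D$ by Lemma 3.1. ∎

## 4. Compatibility of the flows

**Theorem 4.1.** *Every supersymmetric NS-NS flow has the following properties.*

1. *With $k=\mathfrak t+e_u$,*
$$
2\mathcal M+\mathcal W=\mathcal H\,e_u,\qquad \mathrm G=\big(\tfrac12\mathcal H\,k-\mathcal W\big)\otimes k,\qquad \mathrm D=-\mathcal W(e_u).\tag{4.1}
$$

2. *At each point of $M$ the following are equivalent:*
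   - *(a) $\mathcal H=0$, $\mathcal M=0$ and $\mathcal W=0$;*
   - *(b) $\mathcal W(e_u)=0$ and $\mathcal M=0$;*
   - *(c) $\mathcal W=0$ and $\mathcal M(e_u)=0$;*
   - *(d) the full NS-NS system $\mathrm E=0$, $\mathrm W=0$, $\mathrm D=0$.*

   *In particular, the flow preserves the NS-NS constraints if and only if $\mathcal W(e_u)=0$ and $\mathcal M=0$.*

3. *If these conditions hold along a slice that is a Cauchy hypersurface, they hold on all of $M$.*

*Proof.* By Lemma 2.3 and Proposition 3.2, $\mathrm G=\gamma\otimes k$ with $\gamma=e^{\mathfrak a}\beta$, and $\mathrm D=\gamma(k)=\mathrm{Tr}_g\mathrm G=\mathrm{Tr}_g\mathrm E$. Evaluate (2.1) on $(N,N)$, $(N,X)$ and $(X,N)$, with $X$ tangent to the slices. Since $k(N)=1$, Lemma 2.1 gives
$$
\gamma(N)=\tfrac12\mathcal H,\qquad \gamma(N)\,e_u(X)=\mathcal M(X)+\tfrac12\mathcal W(X),\qquad \gamma(X)=\mathcal M(X)-\tfrac12\mathcal W(X).
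$$
Thus $2\mathcal M+\mathcal W=\mathcal H e_u$ and $\gamma=\frac12\mathcal Hk-\mathcal W$. As $k$ is null, $\mathrm D=\gamma(k)=-\mathcal W(e_u)$. This proves (1).

The first identity in (4.1) shows that (a), (b) and (c) are equivalent. The other two identities and (2.1) show that (a) implies (d), and Lemma 2.1 gives the converse. This proves (2).

Condition (d) says that $\beta=0$. Since $\mathcal L_u\beta=0$, the zero set of $\beta$ is a union of maximal integral curves of $u$. These are inextendible causal curves, because $u$ is null and nowhere vanishing. Every such curve meets every Cauchy hypersurface [O, Lemma 14.29], and (3) follows. ∎

## 5. The original conditions

In this section $\lambda=1$, so that $p=\partial_t\phi$. The statement printed in [S1, §6.5] is that the constraints are preserved if and only if
$$
e_u(p)+\Theta(e_u,e_u)\,p-\tfrac12f=0,\tag{5.1}
$$
$$
(\nabla^{h*}c)(e_u)=0,\qquad c(e_u)=0,\qquad e_u\wedge\big(d_\Sigma f-f\,\Theta(e_u)\big)=0,\tag{5.2}
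$$
$$
\begin{aligned}
&(\nabla^h\Theta)(e_u,e_u)-(\nabla^h_{e_u}\Theta)(e_u)+\big(\partial_tp+\mathrm{Tr}\,\nabla^h_{e_u}\Theta+(\nabla^{h*}\Theta)(e_u)\big)e_u\\
&\qquad+\tfrac12*\big(e_u\wedge(d_\Sigma f+\Theta(e_u))-fc\big)=0 .
\end{aligned}\tag{5.3}
$$

**Proposition 5.1.** *A supersymmetric NS-NS flow satisfying (5.2) and (5.3) satisfies all the NS-NS constraints.*

*Proof.* As $c(e_u)=0$, (2.4) gives $c=f*e_u$ and $\varphi=p\,k$. Hence $\nabla^gu=\frac12\varphi\wedge u=0$, so the Riemann tensor of $g$ annihilates $k$. By the Codazzi equation, $(\nabla^h_X\Theta)(Y,e_u)$ is then symmetric in $X,Y$, and the first two terms of (5.3) cancel.

By (2.2), $d_\Sigma p=\partial_t(p\,e_u)=(\partial_tp)\,e_u-p\,\Theta(e_u)$. The $e_u$-component of (5.3) is therefore $\mathcal M(e_u)=0$.

The remaining components say that $e_u\wedge(d_\Sigma f+\Theta(e_u))=0$. With (5.2), this gives $(1+f)\,e_u\wedge\Theta(e_u)=0$. So $e_u\wedge\Theta(e_u)$ vanishes where $f\neq-1$. It also vanishes on the interior of $\{f=-1\}$, where $d_\Sigma f=0$. By continuity it vanishes everywhere, and then so does $e_u\wedge d_\Sigma f$.

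Now (2.3) gives $d_\Sigma e_u=0$, whence $\mathcal W=*\,d_\Sigma(fe_u)=0$. This is condition (c) of Theorem 4.1. ∎

**Example 5.2.** The converse fails. On $\mathbb R\times\mathbb R^3$ put $s=t+z$ and take
$$
g=-dt^2+dz^2+e^{2s}(dx^2+dy^2),\qquad H=0,\qquad \phi=s^2,
$$
with $\mathfrak a=0$ and $(e_u,e_l,e_n)=(dz,e^sdx,e^sdy)$. Each slice is hyperbolic space. Each slice is also a Cauchy hypersurface: along a causal curve, $z$, and hence $x$ and $y$, have bounded $t$-derivatives on bounded $t$-intervals.

Here $\Theta=-e_l\otimes e_l-e_n\otimes e_n$, and (2.2)–(2.4) hold by inspection. Moreover
$$
\mathcal W=0,\qquad \mathcal M=\nabla^{h*}\Theta+d_\Sigma p=-2\,dz+2\,dz=0,
$$
so all the constraints hold. One can also check the NS-NS system directly, since $ds$ is null and parallel and $\mathrm{Ric}^g=-2\,ds\otimes ds=-\nabla^g\varphi$. However, the left-hand side of (5.1) equals $2$.

## Appendix A. Torsion parallel spinors

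A *null coframe* is a global coframe $(u,v,l,n)$ with $g=u\otimes v+v\otimes u+l\otimes l+n\otimes n$. The following description is due to [CLS] and [S1]. We derive it from the stabilizer of a spinor.

**Proposition A.1.** *Let $\nabla$ be any metric connection on $(M,g)$, with torsion $T$. The following are equivalent:*

1. *For some $\mathrm{Spin}_o(3,1)$-structure there is a nowhere vanishing $\nabla$-parallel irreducible real spinor $\varepsilon$.*
2. *There are a null coframe and one-forms $\kappa,\rho$ with*
$$
\nabla u=0,\quad \nabla v=-\kappa\otimes l-\rho\otimes n,\quad \nabla l=\kappa\otimes u,\quad \nabla n=\rho\otimes u .
$$
3. *There are a null coframe and one-forms $\kappa,\rho$ with*
$$
du=u\circ T,\quad dv=v\circ T-\kappa\wedge l-\rho\wedge n,\quad dl=l\circ T+\kappa\wedge u,\quad dn=n\circ T+\rho\wedge u .
$$

*For corresponding $\varepsilon$ and $u$, the equation $H\cdot\varepsilon=\varphi\cdot\varepsilon$ is equivalent to $\iota_uH=\varphi\wedge u$.*

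*Proof.* We use the convention $\xi\cdot\xi=|\xi|^2$. The Clifford algebra is the full endomorphism algebra of its irreducible module $\mathbb R^4$. The volume element is a complex structure $J$ on this module, and $\mathrm{Spin}_o(3,1)=\mathrm{SL}(2,\mathbb C)$ acts as on $\mathbb C^2$. The action on nonzero spinors is therefore transitive, with stabilizers isomorphic to $\mathbb R^2$.

Fix a null basis $(u,v,l,n)$. Since $u\cdot u=0$ and $u\cdot v+v\cdot u=2$, the kernel and image of $u\,\cdot$ coincide and have dimension two. This space is $J$-invariant, so it is spanned by $\varepsilon_0$ and $J\varepsilon_0$ for any nonzero $\varepsilon_0$ in it. The two-forms $u\wedge l$ and $u\wedge n$ annihilate $\varepsilon_0$, so they span the Lie algebra of its stabilizer $U$. As $-1\notin U$, the group $U$ embeds in $\mathrm{SO}_o(3,1)$.

A spin structure with a nowhere vanishing spinor is thus the same as a reduction of the orthonormal frame bundle to $U$, and the spinor is parallel exactly when $\nabla$ reduces. Since $U$ is contractible, such a reduction has a global section, which is a null coframe. The connection reduces exactly when its connection form is $-\kappa\otimes(u\wedge l)-\rho\otimes(u\wedge n)$ for some $\kappa,\rho$. Hence (1) and (2) are equivalent.

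For any $\kappa,\rho$, the right-hand sides in (2) define a metric connection. Condition (3) says that this connection has torsion $T$, and so equals $\nabla$. Hence (2) and (3) are equivalent.

Finally, the odd element $\varphi-H$ anticommutes with $J$. It therefore annihilates $\varepsilon$ if and only if it annihilates the image of $u\,\cdot$, that is, if and only if the Clifford product
$$
(\varphi-H)\cdot u=\varphi(u)+(\varphi\wedge u-\iota_uH)+u\wedge H
$$
vanishes. The vanishing of the middle term implies that of the other two, by the first lines of the proof of Lemma 3.1. ∎

The equation for $v$ in (2) follows from the other three, because $\nabla$ is metric. On $\mathcal I\times\Sigma$ we may change the sign of $u$ and add multiples of $u$ to $l$ and $n$, so as to reach the form used in Lemma 2.3. This shows that Definition 2.2 is equivalent to (1.2).
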